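# Finite-Size Scaling of Quasi-Stationary Distributions for Models of Heterogeneous Catalysis

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the quasi-stationary (QS) distribution crosses the discontinuous poisoning transition in three mean-field models of CO oxidation on $N$ sites. In the site approximation to the ZGB model, and in its version with noninstantaneous reactions, we prove that the weight of the active phase is a Gaussian function of $\sqrt{N\ln N}\,(Y-Y_s)$ above the spinodal $Y_s$. The moment ratios for CO and for vacancies peak at distances of order $(N\ln N)^{-1/2}$ and $N^{-1/2}$ from $Y_s$, with explicit amplitudes. The Gaussian law follows from a general result for any number of species, without detailed balance. On a complete graph the transition lies below the spinodal, and the scaling function is of Gumbel form.

## I. INTRODUCTION

In the Ziff-Gulari-Barshad (ZGB) model [1], carbon monoxide is oxidized on a catalytic surface through the steps

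$$
\mathrm{CO}_{gas}+v\to \mathrm{CO}_{ads},\qquad
\mathrm{O}_{2\,gas}+2v\to 2\mathrm{O}_{ads},\qquad
\mathrm{CO}_{ads}+\mathrm{O}_{ads}\to \mathrm{CO}_2+2v .
$$

Here $v$ is a vacancy, and CO and O$_2$ impinge at rates $Y$ and $\overline Y=1-Y$. As $Y$ increases, the reactive state gives way discontinuously to a surface poisoned by CO. A finite surface poisons for every $Y$, so the transition is studied through the quasi-stationary (QS) distribution, the long-time distribution conditioned on survival.

De Oliveira and Dickman [2], following Ref. [3], computed this distribution numerically in a site approximation, in a model with noninstantaneous (NI) reactions [4], and on a complete graph. They found it to be bimodal near the spinodal $Y_s$. They also found that the moment ratios $m_c$ and $m_v$ of the CO and vacancy numbers peak at different values of $Y$, both of which extrapolate to $Y_s$. The weights of the two phases and the laws governing the peaks were not determined.

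Later work has clarified the active phase. There, under general hypotheses, QS distributions concentrate on attractors and have exponentially long lifetimes [5]. Prefactors are known from WKB theory [6], and rigorously for one-step processes [7], recently including bistable ones [8,9]. The rigorous results hold at fixed parameters, away from the spinodal. At a spinodal, relaxation times scale in a window of width $N^{-2/3}$ [10], described by the noisy saddle-node normal form [11]. For the QS distribution itself, de Oliveira, da Luz and Fiore [12] proposed a generic scaling theory, supported by simulations in two dimensions. In it, the point of equal weights and the peaks of the variance and moment ratio are all displaced by an amount of order $1/N$.

We show that in the models of Ref. [2] the transition takes place on neither of these scales. Let $\delta=Y-Y_s$ and $\delta_+=\max(\delta,0)$. For the site approximation and the NI model we prove that the weight of the active phase is

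$$
p=\exp\left(-\frac{\kappa}{\mu}\,\delta_+^2\,N\ln N\right)+o(1),
\tag{1}
$$

with explicit constants $\kappa$ and $\mu$. The mechanism is simple. Just above $Y_s$ a surviving sample is held in the bottleneck left by the active state, at a cost $\kappa N\delta^2$ per unit time. After release it spends a time $\mu^{-1}\ln N$ near the poisoned state. The two phases have comparable weights when the product of these quantities is of order one.

In Sec. II we analyze the spinodal of the site approximation. In Sec. III we derive the lifetime, weights and moments for a general class of processes. Sec. IV applies these results to the ZGB and NI models and locates the peaks. Sec. V is a summary. The complete graph, which obeys a different law, is solved in the Appendix.

## II. SITE MEAN-FIELD APPROXIMATION

Let $c$, $o$ and $v$ be the numbers of CO molecules, O atoms and vacancies, with $c+o+v=N$, and let $\theta_c,\theta_o,\theta_v$ be the coverages. Define

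$$
a=\frac{\theta_v}{\theta_v+\theta_o},\quad g=\frac{\theta_v}{\theta_v+\theta_c},\quad
\alpha=a^4,\quad \gamma=g^3,\quad u=a+g-1 .
$$

The density of vacant pairs derived in Ref. [2] is $\theta_v u$. This is negative in part of the state space, so we take $\theta_{vv}=\theta_v u_+$. We also suppress O$_2$ adsorption when $v<2$, and any transition that would make $c$ negative. All states with $v=0$ are absorbing. The rates in Table I are $N$ times those of Ref. [2], which only changes the unit of time.

**Table I.** Transitions in the site approximation.

| Event | Rate | $(c,v)$ to |
|---|---|---|
| CO sticks | $Yv\alpha$ | $(c+1,v-1)$ |
| CO reacts | $Yv(1-\alpha)$ | $(c,v+1)$ |
| both O atoms stick | $N\overline Y\theta_{vv}\gamma^2$ | $(c,v-2)$ |
| one O atom reacts | $2N\overline Y\theta_{vv}\gamma(1-\gamma)$ | $(c-1,v)$ |
| both O atoms react | $N\overline Y\theta_{vv}(1-\gamma)^2$ | $(c-2,v+2)$ |

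A useful variable is $q=v+2o$, which vanishes only in the CO-poisoned state. It decreases by one at rate $Yv$, and increases by two at the total rate $W$ of O$_2$ adsorption. We have $\theta_v^2-\theta_o\le\theta_{vv}\le\theta_v^2$. For $c=1$ and $v\ge2$ the suppressed fraction of O$_2$ events is at most $(19/27)^2<1/2$. Hence

$$
\frac{\overline Y}{2}\left[\frac{v(v-1)}N-o\right]\le W\le\frac{v^2}{N}.
\tag{2}
$$

The rates per site are Lipschitz functions of $x=(\theta_c,\theta_o)$, since $\theta_v\nabla a$ and $\theta_v\nabla g$ are bounded. With $\phi=\theta_c-\theta_o$ and $s=2\overline Y\theta_{vv}/\theta_v$, the macroscopic equations are

$$
\dot\phi=\theta_v(Y-s),\qquad
\dot\theta_o=\theta_v\left[Y(\alpha+\gamma-1)-\gamma(Y-s)\right].
\tag{3}
$$

The map $x\mapsto(a,g)$ is a diffeomorphism from the open triangle of coverages onto the open unit square, with $1/\theta_v=1/a+1/g-1$. Active stationary states satisfy $a^4+g^3=1$ and $u=Y/(2\overline Y)$. The spinodal point $x_s$ is therefore the unique maximum of $u$ on this strictly convex curve:

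$$
a^4+g^3=1,\qquad 4a^3=3g^2,\qquad Y_s=\frac{2u}{1+2u}.
\tag{4}
$$

This gives $a\simeq0.80500$, $g\simeq0.83399$, $\theta_v\simeq0.6938$, $\theta_c\simeq0.1381$ and $Y_s\simeq0.56101$. The last value agrees with the numerical integration in Ref. [2].

To find the slow variable, let $\beta$ be the value of $3g^2u$ at $x_s$. By Eq. (4), $\beta=\alpha+3(1-g^2)>\alpha$ there. The linearization at $(x_s,Y_s)$ is

$$
(d\dot\theta_o,\,d\dot\theta_c)=\frac{Y\theta_v}{u}\,(\beta+\gamma,\ \beta-\alpha)\,du .
$$

It has rank one, and its trace is negative because $u$ decreases with both coverages. The slow variable is $\xi=(\beta+\gamma_s)\theta_c-(\beta-\alpha_s)\theta_o+\text{const}$, where the subscript $s$ denotes values at $x_s$. It obeys

$$
\dot\xi=\theta_v\left[Y(\alpha+\gamma-1)+(\beta+\gamma_s-\gamma)(Y-s)\right].
\tag{5}
$$

On the line $u=u_s$, the function $\alpha+\gamma-1$ has a nondegenerate minimum, equal to zero, at $x_s$. Thus $\dot\xi$ has a positive quadratic coefficient in the slow direction, and $x_s$ is a nondegenerate saddle-node. A single orbit emanates from it [13]. It leaves in the slow direction with $\xi$ increasing, and along that direction $\phi$ increases too.

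We also need the global flow at $Y=Y_s$. On the curve $s=Y$ we have $\dot\theta_o=\dot\theta_c>0$, except at $x_s$. Orbits therefore cross this curve only toward smaller $s$, so that once $\dot\phi>0$ it remains positive. In particular $\phi$ converges along every orbit, and the orbit leaving $x_s$ cannot return.

A limit set is connected and invariant, with $\phi$ constant on it. It must then be either $x_s$ or a point of the edge $\theta_v=0$. Near a point of this edge with $\theta_o>0$ we have $\dot\theta_v/\theta_v\to Y$, so such a point cannot be approached. Every orbit with $\theta_v>0$ thus converges to $x_s$ or to the CO-poisoned point $x_p$, and the orbit leaving $x_s$ converges to $x_p$.

## III. QUASI-STATIONARY PROBABILITY DISTRIBUTIONS

Consider now a process on the points of $N^{-1}\mathbb Z^d$ in a simplex. It makes jumps $x\to x+j/N$, with $j$ in a finite set, at rates $Nw_j(x,Y)+O(1)$, where the $w_j$ are Lipschitz. Let $L$ be its generator, $b=\sum_j jw_j$ its drift and $T$ the absorption time.

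Let $-\lambda$ be the leading eigenvalue of $L$ on the nonabsorbing states, and let $Q$ be any associated nonnegative, normalized left eigenvector. The conditioned distribution converges to such a $Q$ from any initial distribution of full support. The lifetime is $1/\lambda$, or $N/\lambda$ in the units of Ref. [2]. Writing $\langle\cdot\rangle$ for averages under $Q$, we have

$$
\Pr\nolimits_Q(x(t)\in\cdot\,,\,T>t)=e^{-\lambda t}Q(\cdot),\qquad
\langle Lf\rangle=-\lambda\langle f\rangle ,
\tag{6}
$$

for any $f$ that vanishes on the absorbing states.

Throughout, $N\to\infty$ along an arbitrary sequence with $\delta=Y-Y_s\to0$. Constants $C$ do not depend on $N$, but may depend on the small parameter $\epsilon$ and on the neighborhoods chosen. Orbits are those of $\dot x=b(x,Y_s)$. We suppose that the absorbing states lie in a compact set $E$, and that the following hold for some $x_p\in E$ and $\mu>0$.

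**(i)** There is a stationary point $x_s\notin E$ in the interior of the simplex, and the $w_j$ are smooth near $(x_s,Y_s)$. The Jacobian $J$ there has a simple zero eigenvalue, with left and right null vectors normalized by $l\cdot r=1$. Its other eigenvalues have negative real parts. The numbers

$$
A=l\cdot\partial_Yb,\qquad B=\tfrac12\, l\cdot \partial_x^2b[r,r],\qquad \sigma^2=\sum_jw_j\,(l\cdot j)^2
$$

are positive. We set $\kappa=A^2/(2\sigma^2)$.

**(ii)** Orbits starting outside $E$ converge to $x_s$ or $x_p$, and the orbit leaving $x_s$ converges to $x_p$. A continuous order parameter $\theta_v=v/N\in[0,1]$ vanishes on $E$ and is positive along these orbits for $t>0$.

**(iii)** Each neighborhood $P$ of $x_p$ contains an open neighborhood $P'$ from which the probability of leaving $P$ before time $N$ is at most $e^{-N/C}$.

**(iv)** For each small $\epsilon>0$ there are an open set $D\supset E$ and functions $F\ge0$, vanishing on the absorbing states, such that at all other states

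$$
LF\le-(\mu-\epsilon)F+CN^{1+\epsilon}\,\mathbf 1_{D^c},\qquad
\max(1,v)\le F\le N^C\ \text{ in } D .
$$

**(v)** For each $\epsilon>0$ and each neighborhood $P$ of $x_p$, $\Pr_x(T\le(1-\epsilon)\mu^{-1}\ln N)\to0$ uniformly over nonabsorbing $x\notin P$. Moreover $\lambda\le\mu+o(1)$.

Conditions (iv) and (v) say, in essence, that poisoning takes a time $\mu^{-1}\ln N$. We verify all five conditions for the ZGB and NI models.

We use two standard comparison principles.

- If $f\ge0$ is nonzero, vanishes on the absorbing states and satisfies $Lf\ge-\Lambda f$, then $\lambda\le\Lambda$. This is the Collatz-Wielandt bound.
- If $f\ge0$, and if $f\ge1$ and $Lf\le-\Lambda f$ on some set, then the probability of staying in that set for a time $t$, starting from $x$, is at most $f(x)e^{-\Lambda t}$. This follows by optional stopping.

Near $x_s$ write $x-x_s=\xi r+y$ with $l\cdot y=0$. Let $\|y\|^2$ be the positive definite quadratic form whose derivative along $\dot y=Jy$ is $-|y|^2$. For $z=\xi-M\|y\|^2$ we find

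$$
b(x,Y_s)\cdot\nabla z=B\xi^2+M|y|^2+O(|\xi||y|+|y|^2)+O(M|x-x_s|^3).
$$

Fix $M$ large, and let $G$ be a closed ball of small radius $\eta$ about $x_s$. Then $z$ increases strictly along nonconstant orbits in $G$. For $\delta\ge0$ it follows that

$$
b(x,Y)\cdot\nabla z\ge A\delta\,(1-C\eta)\quad\text{in }G,
\tag{7}
$$

with $C$ independent of $\eta$.

### A. Typical trajectories

Fix $D$ as in (iv), and a neighborhood $P\subset D$ of $x_p$ disjoint from $G$. Over a time window of fixed length, the process stays within any fixed distance of the orbit through its starting point, except with probability $e^{-N/C}$ [14]. By a union bound, this holds simultaneously for all windows up to time $N$.

Let $U$ be the open set of points whose orbits meet $P'$. A point of $\partial G$ whose whole backward orbit lies in $G$ belongs to the orbit leaving $x_s$, by the monotonicity of $z$. Such points therefore form a compact subset of $U$. Let $U_0\subset U$ be a compact neighborhood of this subset.

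There is a time $t_1$ such that a path which follows the flow closely enough, and leaves $G$ after staying there for at least $t_1$, exits at a point of $U_0$. Otherwise a limit of exit points would lie outside the interior of $U_0$ and have its backward orbit in $G$.

Choose an open ball $G'$ about $x_s$ so small that paths from $G'$ remain in $G$ for a time $t_1$. By (ii) and compactness, there is a time $t_0$ within which paths from $D^c$ reach $G'\cup P'$ and paths from $U_0$ reach $P'$. Together with (iii), this shows that from any initial state, except with probability $e^{-N/C}$, the trajectory up to time $\min(T,N)$ has the form

$$
\text{stay in }D\ \to\ \text{transit}\ \to\ \text{stay in }G\ \to\ \text{transit}\ \to\ \text{stay in }P .
\tag{8}
$$

The stages are separated by stopping times, and some may be empty. Each transit lasts at most $t_0$.

### B. Lifetime

We first bound $\lambda$ from below. Suppose that, for a bounded sequence $\mu_N$, there are functions $f\ge0$ with

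$$
1\le f\le e^{\sqrt N},\qquad Lf\le-\mu_Nf
\tag{9}
$$

at the nonabsorbing states of $D$. Condition (iv) provides them with $\mu_N=\mu-\epsilon$.

For $\delta>0$ put $\delta'=\min(\delta,C_1N^{-1/2})$ with $C_1$ large, and $\zeta=NA\delta'/\sigma^2$. Expanding the exponential gives, in $G$,

$$
\frac{Le^{-\zeta z}}{e^{-\zeta z}}
=-\zeta\, b\cdot\nabla z+\frac{\zeta^2}{2N}\sum_jw_j(j\cdot\nabla z)^2+O(N^{-1/2})
\le-(1-\epsilon)\kappa N\delta'^2+CN^{-1/2}.
$$

The inequality follows from Eq. (7) when $\eta$ is small.

Let $\Lambda$ be the smaller of $\mu_N$ and $(1-\epsilon)\kappa N\delta'^2-CN^{-1/2}$. Each of the three stays in (8) lasts longer than $t$ with probability at most $e^{C\sqrt N-\Lambda t}$, whatever its starting point. Sum over the integer parts of the three durations and use the strong Markov property. For $t\le N$ this gives

$$
e^{-\lambda t}=\Pr\nolimits_Q(T>t)\le e^{C\sqrt N-\Lambda t}+e^{-N/C}.
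$$

Taking $t=N^{5/6}$, we obtain

$$
\lambda\ge\min\{\mu_N,\ (1-\epsilon)\kappa N\delta_+^2\}-CN^{-1/3}.
\tag{10}
$$

For the upper bound, first let $0\le\delta\le C_1N^{-1/2}$ and $h=N^{-1/3}$. We use the trial function

$$
f=e^{-\zeta\xi}\,\Phi_+^2,\qquad \Phi=1-\frac{\xi^2+\|y\|^2}{h^2}.
$$

Then $Lf=e^{-\zeta\xi}(\tilde L+H)\Phi_+^2$. Here $\tilde L$ is the generator with rates multiplied by $e^{-\zeta l\cdot j/N}$, and $H=e^{\zeta\xi}Le^{-\zeta\xi}$. Where $\Phi>0$ we have $l\cdot b=A\delta+O(h^2)$, so that

$$
H=-\kappa N\delta^2+O(N^{1/3}\delta+h),\qquad
\tilde L\xi=O(h^2),\qquad \tilde Ly=Jy+O(N^{-1/2}).
$$

Since $h^3=1/N$, it follows that $\tilde L\Phi\ge|y|^2/(2h^2)-C_2h$ there, for some constant $C_2$.

For $\Phi>0$ and any increment $\Delta$,

$$
(\Phi+\Delta)_+^2-\Phi^2\ge2\Phi\Delta+\Delta_+^2 .
$$

We distinguish three cases.

1. If $|y|^2\ge2C_2/N$, then $\tilde L\Phi\ge0$, so $\tilde L\Phi_+^2\ge0$.
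2. If $\Phi\ge1/2$, then $\tilde L\Phi_+^2\ge-4C_2h\Phi^2$.
3. Otherwise $|\xi|\ge h/2$ and $|y|=o(h)$. Jumps with both signs of $l\cdot j$ have rates of order $N$, because $l\cdot b=0$ and $\sigma^2>0$ at the spinodal. One of them raises $\Phi$ by at least $1/(CNh)$. Hence $\tilde L\Phi_+^2\ge-2C_2h\Phi+h/C\ge-C'h\Phi^2$.

Where $\Phi\le0$ we have $f=0$ and $Lf\ge0$. Therefore

$$
\lambda\le\kappa N\delta_+^2+C\left(N^{1/3}\delta_++N^{-1/3}\right).
\tag{11}
$$

For $\delta<0$, take $\zeta=0$ and center $\Phi$ at the stable stationary point born at the saddle-node. Use the spectral coordinates of the Jacobian at that point, which converge to those at $x_s$. The only new term in $L\xi$ is a negative multiple of $\xi$, and it increases $L\Phi$. Thus Eq. (11) holds in this case too.

Equations (10) and (11), with (v), give

$$
\lambda\sim\min\{\kappa N\delta^2,\ \mu\}\quad\text{if } N^{2/3}\delta\to+\infty,
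\tag{12}
$$

and $\lambda=O(N^{-1/3})$ if $N^{2/3}\delta$ is bounded above.

The first entry in Eq. (12) is the familiar cost of holding a diffusion against a uniform drift. A minimum over local rates also governs the spectral gap of bistable one-step processes [9].

### C. Weights of the two phases

Condition (v) and Eq. (6) imply

$$
Q(P^c)\le(1+o(1))\,N^{-(1-\epsilon)\lambda/\mu}.
\tag{13}
$$

For the converse, suppose that $\lambda\le\mu-2\epsilon$. Averaging (iv) gives

$$
\langle F\rangle\le CN^{1+\epsilon}Q(D^c).
\tag{14}
$$

Let $t_+=(1+2\epsilon)\ln N/(\mu-\epsilon)$. The probability of surviving inside $D$ until $t_+$ is at most $\langle F\rangle e^{-(\mu-\epsilon)t_+}\le CN^{-\epsilon}Q(D^c)$. Hence

$$
e^{-\lambda t_+}\le(1+o(1))\Pr\nolimits_Q\big(x(t)\notin D\text{ for some }t\in[0,t_+]\big).
\tag{15}
$$

By (iii), the right side is at most $Q(P'^c)+o(1)$.

Now suppose that $\lambda\ln N$ is bounded. We claim that $Q$ concentrates on $x_s$ and $x_p$. Take $t=N^{5/6}$ and a fixed $t_2$, and compute the mean time spent outside $G\cup P$, before absorption, during $[t,t+t_2]$. The first stage of (8) extends beyond $t$ with probability at most $N^Ce^{-(\mu-\epsilon)t}=o(e^{-\lambda t})$. Otherwise only the transits contribute. Thus

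$$
Q\big((G\cup P)^c\big)\int_t^{t+t_2}e^{-\lambda t'}dt'\le(2t_0+o(1))\,e^{-\lambda t}.
$$

Since $\lambda\to0$ and $t_2$ is arbitrary, $Q((G\cup P)^c)\to0$. This holds for all small $G$ and $P$, so both $Q(P^c)$ and $Q(P'^c)$ equal $Q(G)+o(1)$. Letting $\epsilon\to0$ in Eqs. (13) and (15), we find

$$
Q(G)=N^{-\lambda/\mu}+o(1),\qquad Q(P)=1-Q(G)+o(1).
\tag{16}
$$

If instead $\lambda\ln N\to\infty$, Eq. (16) follows from Eq. (13) alone. By passing to subsequences, it holds in general.

### D. Moments

Suppose that $\kappa N\delta_+^2/\mu\to\rho<1$, so that $\lambda/\mu\to\rho$. For $k\ge1$, Eqs. (13) and (14) give

$$
\langle\theta_v^k\rangle\le\langle F\rangle/N+Q(D^c)\le CN^{\epsilon-(1-\epsilon)\lambda/\mu}.
$$

By (ii) and compactness there is a $\theta_0>0$ such that, starting outside $D$, the process has $\theta_v\ge\theta_0$ throughout the time interval $[1,2]$ with probability at least $1/2$. The probability in Eq. (15) is then at most $2(t_++2)\,Q(\theta_v\ge\theta_0)$. Hence $\langle\theta_v^k\rangle\ge e^{-\lambda t_+}/(C\ln N)$. Since $\epsilon$ is arbitrary,

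$$
\langle\theta_v^k\rangle=N^{-\rho+o(1)},\qquad
m_v\equiv\frac{\langle v^2\rangle}{\langle v\rangle^2}=N^{\rho+o(1)} .
\tag{17}
$$

Inserting the bounds on $\lambda$ in Eq. (16), we have proved the following.

**Theorem.** *Under conditions (i)–(v), let $N\to\infty$ and $Y\to Y_s$ in any manner. The QS distribution gives weight $p+o(1)$ to every small neighborhood of $x_s$ and weight $1-p+o(1)$ to every small neighborhood of $x_p$, with $p$ given by Eq. (1). The decay rate obeys Eq. (12). If $\kappa N\delta_+^2/\mu\to\rho<1$, the moments obey Eq. (17).*

## IV. RESULTS

We apply the theorem to the site approximation, with $E=\{\theta_v=0\}$ and $\mu=Y_s$. Section II established (ii) and the saddle-node structure in (i), and Eq. (5) gives $A=\theta_v\beta/\overline Y$.

At $x_s$, a CO molecule changes $N\xi$ by $\beta+\gamma$ or $\beta-\alpha$, with probabilities $\alpha$ and $\gamma$. This increment has mean $\beta$ and variance $\alpha\gamma$. An O$_2$ molecule contributes minus the sum of two independent such increments, and adsorbs at half the rate. Thus $\sigma^2=Y\theta_v(3\beta^2+2\alpha\gamma)$, and

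$$
\kappa=\frac{\theta_v\beta^2}{2Y\overline Y^2(3\beta^2+2\alpha\gamma)}\bigg|_{x_s,Y_s}\simeq0.980,\qquad
\frac\kappa\mu\simeq1.747 .
\tag{18}
$$

By Eq. (2), $Le^{q}\le0$ wherever $\theta_v$ is small. Optional stopping gives (iii), since $q/N$ is comparable to the distance from $x_p$.

For (v), note that until absorption $q$ dominates a pure death process with rate $Y$ per individual. Starting from $q\ge N/C$, it therefore exceeds $N^{\epsilon/2}$ up to time $(1-\epsilon)\mu^{-1}\ln N$, with probability tending to one. At such $q$ the absorption rate is $Y(1+o)^{-4}=O(N^{-2\epsilon})$ for $v=1$, at most $4/N$ for $v=2$, and zero otherwise. Absorption within this time thus has vanishing probability. Finally $\lambda\le Y$, because a state with $v=1$ has total exit rate $Y$.

Condition (iv) needs more care, since the rates are not smooth at $x_p$ and a whole edge is absorbing. Let $D=\{\theta_v<\eta\}$, let $K$ be a large integer with $K\le N^{1/10}$, and set

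$$
f=K^{2\min(q,K^2)}\,q^{4+\epsilon}\,\varphi(v),\qquad
\varphi(0)=0,\quad\varphi(1)=K,\quad\varphi(v)=v^{-3}\ \ (v\ge2).
\tag{19}
$$

Clearly $f\ge v$. We claim that, for $\eta$ small,

$$
Lf\le-\left(Y-8/K-CK^9/N\right)f\quad\text{in }D.
\tag{20}
$$

The proof uses only $W\le v^2/N$ and $\alpha\le a^4\le(v/q)^2$.

*Case $q\le K^2$.* A CO event multiplies $f$ by at most $8/K$. An O$_2$ event has rate at most $K^4/N$ and multiplies $f$ by at most $CK^5$. This gives Eq. (20).

*Case $q>K^2$, $v=1$.* Only CO events occur, and they multiply $f$ by at most $1/K$.

*Case $q>K^2$, $v\ge2$.* An O$_2$ event multiplies $f$ by at most $1+C/v$ if $v\ge4$, and by at most $CK$ otherwise. These events contribute at most $C(\eta+K/N)$ to $Lf/f$. For $v$ above a large constant $v_0$, CO events contribute

$$
-Y\left[(4+\epsilon)\frac vq+3-6\alpha+O(1/v)\right]\le-Y(1+\epsilon/2),
$$

because $\alpha\le v/q\le1$. For $2\le v\le v_0$ they contribute at most

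$$
-Yv\left[1-(1+1/v)^{-3}\right]+O(K^{-3})\le-\tfrac{38}{27}Y+O(K^{-3}).
$$

In this case, therefore, $Lf\le-Yf$ for $\eta$ small and $K$ large. This proves Eq. (20).

For $K$ a large constant, $N^{-1-\epsilon}f$ is a smooth function of the coverages outside $D$. Hence $F=f$ satisfies (iv), and the theorem applies. In particular the poisoned peak has vanishing weight at $Y=Y_s$ itself.

We now locate the peaks. Maxima are taken over any interval $|\delta|\le\delta_N$ with $\delta_N\to0$ and $\sqrt N\delta_N\to\infty$. Let $c_*$ be the CO coverage at $x_s$. By the theorem, uniformly on this interval,

$$
\operatorname{var}\theta_c=p(1-p)(1-c_*)^2+o(1),\qquad
m_c\equiv\frac{\langle c^2\rangle}{\langle c\rangle^2}=\frac{pc_*^2+1-p}{(pc_*+1-p)^2}+o(1).
$$

These functions of $p$ have unique maxima, at $p=1/2$ and $p=1/(1+c_*)$ respectively. The point of equal weights and the peak of the variance therefore satisfy

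$$
Y-Y_s\sim\sqrt{\frac{\mu\ln2}{\kappa N\ln N}} .
\tag{21}
$$

The position $Y_c$ and the height of the peak of $m_c$ are

$$
Y_c-Y_s\sim\sqrt{\frac{\mu\ln(1+c_*)}{\kappa N\ln N}},\qquad
\max m_c\to\frac{(1+c_*)^2}{4c_*}.
\tag{22}
$$

For $m_v$, Eq. (17) covers $\rho<1$. Suppose instead that $\kappa N\delta_+^2/\mu\to\rho\in(1,\infty]$. Taking $K=\lfloor N^{1/10}\rfloor$ in Eq. (19) gives Eq. (9) with $\mu_N=Y-CN^{-1/10}$. Equation (10) then shows that $Y-\lambda\le CN^{-1/10}$.

Apply Eq. (6) to the function equal to $q$ on the nonabsorbing states and zero elsewhere. We obtain the exact balance

$$
(Y-\lambda)\langle v+2o\rangle=2Y\langle o\rangle+2\langle W\rangle-\langle\Gamma\rangle .
\tag{23}
$$

Here $\Gamma$ is the absorption rate times the value of $q$ in the absorbing state reached. The absorption rates given above imply $\Gamma\le Yo/8+8(o+v)/N$.

Insert Eq. (2) and use $\overline Y<Y$. For large $N$ the terms in $\langle o\rangle$ on the right exceed those on the left. What remains is $\langle v^2\rangle\le CN^{9/10}\langle v\rangle$, so that $m_v\le CN^{9/10}$.

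On the other hand $m_v\le N/\langle v\rangle\le N$ always, and Eq. (17) shows that its maximum is $N^{1-o(1)}$. A sequence of maximizers can thus have neither $\rho<1$ nor $\rho>1$ as a limit point. The position $Y_v$ and the height of the peak are

$$
Y_v-Y_s\sim\sqrt{\frac{\mu}{\kappa N}},\qquad \max m_v=N^{1+o(1)}.
\tag{24}
$$

With the constants of Eq. (18),

$$
Y_c-Y_s\simeq\frac{0.272}{\sqrt{N\ln N}},\qquad \max m_c\to 2.34\ldots,\qquad
Y_v-Y_s\simeq\frac{0.757}{\sqrt N}.
$$

Both peaks tend to $Y_s$, as the extrapolation in Ref. [2] indicated. The ratio of their displacements, however, diverges as $\sqrt{\ln N}$.

### A. Noninstantaneous reactions

In the NI model adsorbed CO and O react at a finite rate $R>0$. We use the rates of Table II, which reproduce the equations of motion of Ref. [2]. The set $E$ now consists of the two poisoned states.

**Table II.** Transitions in the NI model.

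| Event | Rate | $(c,v)$ to |
|---|---|---|
| CO adsorbs | $Yv$ | $(c+1,v-1)$ |
| O$_2$ adsorbs | $W=\overline Yv(v-1)/N$ | $(c,v-2)$ |
| reaction | $4Rco/N$ | $(c-1,v+2)$ |

The macroscopic equations are

$$
\dot\phi=\theta_v(Y-2\overline Y\theta_v),\qquad
\dot\theta_v=-Y\theta_v-2\overline Y\theta_v^2+2R\left[(1-\theta_v)^2-\phi^2\right].
$$

The spinodal has $\phi=0$ and $\theta_v=v_*$, where $v_*$ is the unique root in $(0,1)$ of $R(1-v_*)^2(1+2v_*)=2v_*^2$. Thus $Y_s=2v_*/(1+2v_*)$ and $c_*=(1-v_*)/2$.

The nonzero eigenvalue there is $-3Y_s-4R(1-v_*)$. The slow variable is $\xi=\phi-\omega(\theta_v-v_*)$, with $\omega=(1-v_*)/(3+v_*)$. We find

$$
A=v_*(1+\omega)+2v_*^2(1-\omega),\qquad B=2R\omega,\qquad
\sigma^2=Y_sv_*\left[(1+\omega)^2+2(1-\omega)^2+4\omega^2\right].
$$

This proves (i). We shall verify the other conditions with

$$
\kappa=\frac{(1+2v_*)(1+v_*+v_*^2)^2}{7+2v_*+3v_*^2},\qquad \mu=\min(Y_s,4R).
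\tag{25}
$$

At $Y=Y_s$, on the line $\theta_v=v_*$, we have $\dot\theta_v=-2R\phi^2$. Near the O-poisoned state $2\theta_v+3\theta_c$ increases. The argument of Sec. II therefore gives the convergence in (ii), and $\dot\theta_v\ge-C\theta_v+8R\theta_c\theta_o$ gives the positivity. Reactions conserve $q$, so (iii) follows as before.

If $\mu=Y_s$, the proof of (v) is unchanged. If $\mu=4R$, note that every orbit from $P^c$ has $\theta_o\ge1/C$ at time 1. Thereafter $o$ dominates a pure death process with rate $4R$, while O poisoning has rate at most $2/N$. Also $\lambda\le4R$, from the state with one O atom and no vacancy.

For (iv), let $D=\{\theta_c>1-\eta\}\cup\{\theta_o>1-\eta\}$ and $\mu_Y=\min(Y,4R)$. On the nonabsorbing states define

$$
\begin{aligned}
&Z=v+o, && S=v+3o, && f=K^{\min(S,3)}S^{10} &&\text{near the CO-poisoned state},\\
&Z=v+c, && S=2v+3c, && f=K^{(4-S)_+}(N/S)^{10} &&\text{near the O-poisoned state},
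\end{aligned}
$$

and put $f=0$ on the absorbing ones. Each CO adsorption and each reaction shifts $S$ by one, in the direction that lowers $f$. Their total rate is at least $\mu_YZ(1-Z/N)$.

If $Z=1$, no O$_2$ can adsorb, and such a step divides $f$ by at least $K$. If $Z\ge2$, then since $S\le3Z$ these steps contribute to $Lf/f$ at most

$$
-\mu_Y(1-\eta)Z\left[1-\left(1+\frac1{3Z}\right)^{-10}\right]\le-\tfrac32(1-\eta)\mu_Y .
$$

Oxygen adsorption shifts $S$ by four at a rate at most $Z^2/N$, and contributes $O(\eta+K^2/N)$. Hence $Lf\le-(\mu_Y-2/K)f$ in $D$, for small $\eta$ and $K\le N^{1/10}$.

Near the CO-poisoned state we also have

$$
L(v+Ko)\le-(Y-2K\eta)v-4R(1-\eta)(K-2)o .
$$

Choose $K$ a large constant, and then $\eta$ small. Take $F=v+Ko$ near this state and $F=Nf$ near the other, and interpolate so that $F/N$ is Lipschitz outside $D$. This function satisfies (iv). The theorem and Eqs. (21) and (22) therefore hold with the constants of Eq. (25).

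It remains to check Eq. (24). For $\rho>1$, the choice $K=\lfloor N^{1/10}\rfloor$ and Eq. (10) give $\mu_Y-\lambda\le CN^{-1/10}$. Equation (23) still holds, now also with $\Gamma\le4v$. It implies $\lambda\langle q\rangle\le5\langle v\rangle$. Hence $\langle v\rangle\ge1/C$ and $\langle o\rangle\le C\langle v\rangle$ whenever $\lambda$ is bounded away from zero.

If $Y\le4R$ we conclude as before. If $Y>4R$ we apply Eq. (6) to $o$ instead of $q$:

$$
(4R-\lambda)\langle o\rangle=2\langle W\rangle+4R\langle o(1-\theta_c)\rangle-2\overline Y\,Q(c=0,v=2)\ \ge\ 2\langle W\rangle .
$$

The inequality holds for large $N$ because $o(1-\theta_c)=N-2$ at $(c,v)=(0,2)$. Again $m_v\le CN^{9/10}$, and Eq. (24) holds for every $R>0$.

## V. SUMMARY

We have obtained the finite-size scaling of the QS distribution at the CO-poisoning transition for the three models of Ref. [2]. In the site approximation and the NI model, three scales must be distinguished.

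1. For $Y-Y_s=O(N^{-2/3})$, the usual spinodal window, all but a vanishing fraction of the weight remains in the active phase.
2. At distances of order $(N\ln N)^{-1/2}$ above $Y_s$ the phases coexist, with the Gaussian weight of Eq. (1). The variance and $m_c$ peak here.
3. At distances of order $N^{-1/2}$ the ratio $m_v$ grows with a continuously varying exponent. It peaks where the decay rate saturates at $\mu$.

The theorem behind these laws holds for any process satisfying (i)–(v). On the complete graph the drift has a corner at the spinodal, and coexistence occurs below $Y_s$, at a distance of order $\sqrt{\ln\ln N/N}$.

Thus the $1/N$ scaling of Ref. [12] does not extend to these mean-field models. Our results make no claim about the two-dimensional lattices on which it was tested. They are also asymptotic. Our error bound for the exponent in Eq. (1) includes a term of order $N^{-1/3}\ln N$, which is not small at the sizes studied in Ref. [2].

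## APPENDIX: ZGB MODEL ON A COMPLETE GRAPH

On a complete graph only one adsorbed species is present at a time. The state is $n=c-o$, with $v=N-|n|$. The transitions are $n\to n+1$ at rate $Yv$ and $n\to n-2$ at rate $\overline Yv(v-1)/N$.

At $Y_s=2/3$ the macroscopic equation is $\dot\phi=\frac23|\phi|(1-|\phi|)$, so (ii) holds with $x_s=0$ and $x_p=1$. The proofs of (iii)–(v) in Sec. IV apply with $\mu=2/3$, since the sticking probability is now $\alpha=\mathbf 1_{o=0}\le a^4$. Condition (i) fails. However, (8) and Eq. (16) used it only to supply a function increasing along orbits, and $\phi$ serves that purpose. We need only recompute $\lambda$.

Suppose first that

$$
\delta<0,\qquad \tfrac12\ln\ln N\le\tfrac{27}2N\delta^2\le2\ln\ln N .
\tag{A1}
$$

Put $X=n/\sqrt N$ and $X_0=-\frac92\sqrt N\delta$. In these variables the generator is approximated by

$$
L_0=\partial_X^2+\tfrac23(|X|-X_0)\,\partial_X=\partial_X^2-V'\partial_X ,
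$$

where $V=(X+X_0)^2/3$ for $X\le0$, and $V=\frac23X_0^2-(X-X_0)^2/3$ for $X\ge0$. We show that $\lambda\sim1/\tau_0$, where $\tau_0=3\pi e^{2X_0^2/3}$ is the Kramers time of this potential.

Let $\chi$ be uniformly Lipschitz, with $|\chi|\le1$, support in $[-X_0^3-1,\,2X_0+1]$, and $\chi=1$ on $[-X_0^3,-1]$. The function

$$
\Psi(X)=\int_X^\infty e^{V(X')}\int_{-\infty}^{X'}\chi(X'')\,e^{-V(X'')}\,dX''\,dX'
$$

solves $L_0\Psi=-\chi$. The inner integral is nonnegative, and equals $\sqrt{3\pi}+o(1)$ for $X'\ge-1$. Thus $\Psi$ is nonincreasing. Laplace's method gives $\Psi=(1+o(1))\tau_0$ uniformly for $X\le0$, and $\Psi\le C\tau_0e^{-(X-X_0)^2/3}$ for $X\ge X_0$.

Under (A1), the derivatives $\Psi'$ and $\Psi''$ and the local Lipschitz constant of $\Psi''$ are bounded by a power of $\ln N$. For $X\ge X_0$ they carry the same Gaussian factor, up to powers of $X$. Taylor's formula therefore yields

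$$
L\Psi=-\chi+O\!\left(N^{-1/3}e^{-(X-X_0)_+^2/4}\right).
\tag{A2}
$$

For the upper bound, choose $\chi=-1$ on $[0,2X_0]$ and $f=[\Psi-\Psi(2X_0)]_+$. For $X\le0$, Eq. (A2) gives $Lf\ge-(1+o(1))f/\tau_0$. For $X>0$ we have $Lf\ge0$. Setting $f=0$ in the O-poisoned state changes $Lf/f$ by $O(1/N)$. Hence $\lambda\le(1+o(1))/\tau_0$.

For the lower bound, choose $\chi\ge0$ with $\chi=1$ on $[-X_0^3,2X_0]$, and

$$
f=\Psi+\psi/X_0^2,\qquad \psi=\sqrt{1+X^2}-X .
$$

Take $G=\{|\phi|\le\eta\}$ with $\eta$ small. Since $\psi'=-\psi/\sqrt{1+X^2}$, we have $L\psi\le CX_0$ for $|X|\le2X_0$, and $L\psi\le-\psi/4$ in the rest of $G$. With Eq. (A2), this gives $Lf\le-(1-o(1))f/\tau_0$ on $[-X_0^3,2X_0]$.

Outside this interval $\psi/X_0^2$ is much larger than both $\Psi/\tau_0$ and the error in Eq. (A2), so the same inequality holds throughout $G$. The ratio of the largest to the smallest value of $f$ is polynomial in $N$. Using $f$ in place of $e^{-\zeta z}$ in the derivation of Eq. (10), we obtain $\lambda\ge(1-o(1))/\tau_0$.

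Both trial functions are nonincreasing in $n$, apart from the negligible change in the O-poisoned state. For such a function $Lf$ is nonincreasing in $Y$. The upper bound at the lower end of the range (A1) therefore persists for smaller $Y$, where $\lambda\ln N\to0$. Likewise the lower bound at the upper end persists for larger $Y$, where $\lambda\ln N\to\infty$.

Equation (16) now gives, for every sequence $Y\to2/3$,

$$
p=\exp\left[-\frac{\ln N}{2\pi}\,\exp\left(-\frac{27}{2}N\left(\tfrac23-Y\right)_+^2\right)\right]+o(1).
\tag{A3}
$$

This is a Gumbel function of $\frac{27}2N(\frac23-Y)_+^2-\ln\ln N$. The two phases have equal weights at

$$
\frac23-Y\sim\sqrt{\frac{2\ln\ln N}{27N}} .
$$

At the spinodal itself it is now the active peak whose weight vanishes.
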